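\documentclass{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\noindent {\bf Proof}}{\hfill $\square$ \vspace{0.25cm}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\indiq}{{\bf 1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\e}{\varepsilon}
\newcommand{\vip}{\vskip0.2cm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\title{Uniqueness, non-uniqueness and H\"ormander's theorem for jump processes of infinite variation with non-constant rate of jump}
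\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study Markov processes in $\rr^d$ which jump from $x$ to $x+z$ at rate $\gamma(x,z)q(dz)$, where $q$ is an arbitrary L\'evy measure. No symmetry, scaling or ellipticity is assumed. When the small jumps have a moment of order $\beta\in(1,2]$, we show that the martingale problem is well posed if the coefficients are of class $C^\beta$ and $\gamma$ is bounded below. Both conditions are sharp: uniqueness may fail for rates of class $C^{\beta-\e}$, and for $C^\infty$ rates which vanish. For smooth coefficients, we prove that smoothness propagates, with an unavoidable loss of derivatives. We also prove that the density is smooth under H\"ormander's bracket condition, as soon as $q$ satisfies the Hartman--Wintner condition on the subspace carrying its small jumps.
\end{abstract}

{\it Key words}: L\'evy-type operators, Martingale problem, Non-uniqueness, Hypoellipticity.

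{\it MSC 2020}: 60J76, 60J35, 35H10.

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a Markov process in $\rr^d$ with generator
\begin{equation}\label{gen}
\cL\phi(x)=b(x)\cdot\nabla\phi(x)+\int\big[\phi(x+z)-\phi(x)-\indiq_{\{|z|\le1\}}z\cdot\nabla\phi(x)\big]\gamma(x,z)q(dz).
\end{equation}
The vector field $b$ is the drift. The measure $q$ on $\rr^d\setminus\{0\}$ lists the possible jumps, and the function $\gamma\ge0$ makes their rate depend on the position. We ask whether $\cL$ determines the law of $X$, and when $X_t$ has a smooth density.

\vip

For diffusions, both questions have general answers. A covariance matrix of class $C^2_b$ determines the process, however degenerate it is \cite{sv}, and H\"ormander's bracket condition \cite{h} gives a smooth density. For jumps at a constant rate, It\^o's theory settles the first question. The second has been studied through Malliavin calculus by Bismut \cite{bi}, Bichteler--Gravereaux--Jacod \cite{bgj} and Picard \cite{p}. For results under bracket conditions, see Cass \cite{ca}, Song--Zhang \cite{sz} and Hao--Peng--Zhang \cite{hpz}.

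\vip

A non-constant rate destroys the stochastic flow on which this calculus rests. Fournier \cite{f} obtained smooth densities in dimension one, by showing analytically that smoothness propagates in time. Bally--Cl\'ement \cite{bc} then treated higher dimensions. Both works assume that the jumps have finite variation, and infinite variation is left open in \cite{f}.

\vip

In infinite variation, uniqueness is already a problem. If the process is built by thinning a Poisson measure, the jump coefficient $z\indiq_{\{u\le\gamma(x,z)\}}$ is Lipschitz in $x$ for the $L^1$ norm, which suffices in finite variation \cite{g}. For the $L^2$ norm it is only $1/2$-H\"older. The known theorems therefore use additional structure, such as an elliptic diffusion part \cite{st}, a real symbol comparable to a fixed one \cite{hoh}, stable-like or weakly scaling kernels \cite{ba,cz,gs,kks}, special kernels of order zero \cite{hz}, or kernels that are Lipschitz in Wasserstein distance \cite{ko}. A survey is given in \cite{bsw}. The closest hypoelliptic result is in \cite{hpz}, where kinetic operators with a symmetric stable-like kernel are reduced to a constant rate by a change of variables. The classical examples of non-uniqueness \cite{ttw} use a drift which is not Lipschitz.

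\vip

Here $q$ is arbitrary. We find the exact H\"older exponent of $\gamma$ that guarantees uniqueness in all dimensions: it equals the order $\beta$ of the small jumps. In particular, rates of class $C^{1,1}$, bounded above and below, are admissible for every L\'evy measure, whereas rates of class $C^{2-\e}$ are not. We also show that the analogue of the uniqueness theorem for degenerate diffusions is false: if $\gamma$ may vanish, $C^\infty$ coefficients do not determine the process. Finally, we prove H\"ormander's theorem. In comparison with \cite{f}, this last result

$\bullet$ allows any dimension, infinite variation, singular measures and degenerate noise;

$\bullet$ needs a rate bounded below, and lets the position enter the jump kernel only through $\gamma(x,z)$, while \cite{f} also allows a jump size $h(x,z)$.

\vip

The proofs rest on the following observations.

(a) Jumps of size $1/N$ are invisible modulo $1/N$, but their compensator is not. In infinite variation this compensator is large, and it can carry information from the fine digits of the position to the coarse ones. This gives our counterexamples. Their use of fractional parts recalls Tsirelson's equation \cite{ts}, for which the law is nevertheless unique.

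(b) For the same reason, no estimate on the gradient of $u=P_tf$ closes by itself. It does close if we estimate the gradient together with all the compensated increments $u(x+z)-u(x)-z\cdot\nabla u(x)$. We apply Bernstein's method to this family; see \cite{sv,cdv} for its use with ordinary derivatives.

(c) The same family defines a scale of Sobolev spaces, adapted to $q$, in which nothing is lost.

(d) In this scale, smoothing follows from a logarithmic estimate, as in Morimoto \cite{mo}. We prove that estimate by adapting H\"ormander's regularization along commutators \cite{h}.

\vip

The results are stated in Section \ref{results} and proved in Sections \ref{suniq} to \ref{spropa}. The Appendix contains two classical tools.

\section{Results}\label{results}

We set $B=\{0<|z|\le1\}$, $\Delta_z\phi=\phi(\cdot+z)-\phi$ and $D_z\phi=\Delta_z\phi-z\cdot\nabla\phi$. We split the generator as $\cL=\cL^0+\cK$, where
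$$
\cL^0=b\cdot\nabla+\cJ,\qquad \cJ=\int_B\gamma(\cdot,z)D_z\,q(dz),\qquad \cK=\int_{|z|>1}\gamma(\cdot,z)\Delta_z\,q(dz).
$$
A {\it solution} is a c\`adl\`ag process $X$ in $\rr^d$ such that $\phi(X_t)-\int_0^t\cL\phi(X_s)ds$ is a martingale for all $\phi\in C_c^\infty$. For $\beta\in(1,2]$, let
$$
[\phi]_\beta=\|\nabla\phi\|_\infty+\sup_{x\ne y}\frac{|\nabla\phi(x)-\nabla\phi(y)|}{|x-y|^{\beta-1}},\qquad |\phi|_{C^\beta}=\|\phi\|_\infty+[\phi]_\beta .
$$
The letter $C$ denotes constants which may vary.

\vip

{\bf Assumption $(A_\beta)$:} We have $[b]_\beta<\infty$, the function $\gamma$ is measurable, and $|\gamma(\cdot,z)|_{C^\beta}\le\eta(z)$ for some $\eta\ge1$ with $\int(1\wedge|z|^\beta)\eta^2(z)q(dz)<\infty$.

\vip

{\bf Assumption $(P)$:} $\gamma(x,z)\ge1$ for all $x$ and $z$.

\vip

With $\beta=2$ and $\eta$ constant, every L\'evy measure is allowed. Any positive lower bound on $\gamma$ reduces to $(P)$ after multiplying $q$ by a constant.

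\subsection{Uniqueness and non-uniqueness}

\begin{theo}\label{uniq}
Assume $(P)$ and $(A_\beta)$ for some $\beta\in(1,2]$. For each initial law there is a solution, and it is unique in law. It is a strong Markov process, and its semigroup satisfies ${\rm Lip}(P_tf)\le Ce^{Ct}|f|_{C^\beta}$ for all $f\in C_b^\infty$.
\end{theo}

The next theorem shows that the exponent $\beta$ cannot be lowered and that $(P)$ cannot be removed.

\begin{theo}\label{nonuniq}
In each of the following classes there is an operator (\ref{gen}), with $q$ carried by $B$, which has two solutions starting from $0$ with different laws.

(a) The exponents $1<\sigma<\beta\le2$ are given and $d$ is large enough; $b=0$, $\int|z|^\beta q(dz)<\infty$, $1\le\gamma\le3$ and $\sup_z|\gamma(\cdot,z)|_{C^\sigma}<\infty$.

(b) The exponent $\beta\in(1,2]$ is given and $d$ is large enough ($d=6$ if $\beta=2$); $\int|z|^\beta q(dz)<\infty$, the rate $\gamma=\gamma(x)\ge0$ does not depend on $z$, and $b,\gamma\in C_b^\infty$.

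(c) $d=3$; $b$ is constant, $\int|z|^\beta q(dz)<\infty$ for every $\beta>1$, $\gamma\ge0$ is bounded together with each of its $x$-derivatives, and for some $c>0$ and all large $|\xi|$,
$$\inf_x\int(1-\cos z\cdot\xi)\gamma(x,z)q(dz)\ge c\log^2|\xi|.$$

In (b) and (c), moreover, no extension of $(\cL,C_c^\infty)$ generates a Feller semigroup.
\end{theo}

The operator in (b) is that of \cite{f} with $h(x,z)=z$, compensated and in higher dimension. None of these examples is possible when $\int|z|q(dz)<\infty$, since bounded Lipschitz coefficients then give uniqueness \cite{g}.

\subsection{Propagation of smoothness}

{\bf Assumption $(A^\infty_\beta)$:} $(A_\beta)$ holds, $\nabla b\in C_b^\infty$, and $|\partial_x^\alpha\gamma(x,z)|\le C_\alpha\eta(z)$ for all $\alpha$.

\vip

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\rr^d)$, and $H^\infty=\bigcap_sH^s$. A function of $\xi$ is identified with the corresponding Fourier multiplier. The Sobolev scale adapted to $q$ is defined by
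$$
\Psi(\xi)=\Big(9+|\xi|^2+\int_B|e^{iz\cdot\xi}-1-iz\cdot\xi|^2\frac{q(dz)}{|z|^\beta}\Big)^{1/2}.
$$
Since $|e^{ir}-1-ir|\le2|r|^\beta$, we have $\max(3,|\xi|)\le\Psi(\xi)\le C(1+|\xi|)^\beta$.

\begin{pro}\label{propa}
(a) Assume $(P)$ and $(A_\beta^\infty)$. For $s\in\rr$ and $f\in H^\infty$,
\begin{equation}\label{eqpropa}
\|\Psi^sP_tf\|\le e^{C_st}\|\Psi^sf\|.
\end{equation}
Thus, for $s\ge0$, $P_t$ is bounded from $H^{\beta s}$ to $H^s$, and $X_t$ has a density in $H^s$ whenever $X_0$ has a density in $H^{\beta s}$.

(b) For each $\beta\in(1,2]$ there is such an operator in $\rr^2$ for which $P_t$ is unbounded from $H^\sigma$ to $H^1$, for all $\sigma<\beta$ and all $t>0$.
\end{pro}

So the propagation without loss found in \cite{f} is specific to finite variation.

\subsection{Regularization}

{\bf Assumption $(H)$:} The restriction of $q$ to $B$ is carried by a linear subspace $E$, and the two following points hold.

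(i) $\int(1-\cos z\cdot\xi)q(dz)/\log|\xi|\to\infty$ as $|\xi|\to\infty$ with $\xi\in E$.

(ii) We can write $b=V_0+b_1$ with $b_1\in C_b^\infty(\rr^d,E)$, in such a way that the following is true. Let $V_1,\dots,V_{d'}$ be an orthonormal basis of $E$, seen as constant vector fields, and let
$$
\cV_1=\{V_1,\dots,V_{d'}\},\qquad \cV_{k+1}=\cV_k\cup\{[V_j,W]:\ 0\le j\le d',\ W\in\cV_k\}.
$$
Then $\bigcup_k\cV_k\subset C_b^\infty$, and there are $k_0$ and $c>0$ such that $\sum_{W\in\cV_{k_0}}(W(x)\cdot\xi)^2\ge c|\xi|^2$ for all $x,\xi\in\rr^d$.

\vip

Point (i) is the condition of Hartman and Wintner \cite{hw}, and (ii) is the uniform parabolic H\"ormander condition. The brackets are automatically bounded when $b$ is bounded.

\begin{theo}\label{smooth}
Assume $(P)$, $(H)$ and $(A_\beta^\infty)$ for some $\beta\in(1,2]$. For all $t>0$ and $s>0$, $P_t$ is bounded from $H^{-s}$ to $H^s$. The process has a transition density $p(t,x,y)$, and $p(t,\cdot,\cdot)\in C_b^\infty(\rr^d\times\rr^d)$ for each $t>0$.
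\end{theo}

\subsection{Comments}

Condition $(H)$-(i) cannot be weakened. For a L\'evy process and $E=\rr^d$, Plancherel's formula shows that it is equivalent to the boundedness of $P_t:L^2\to H^1$ for all $t>0$; see also \cite{ks}.

\vip

Theorem \ref{smooth} applies to the kinetic operators
$$
v\cdot\nabla_x+F(x,v)\cdot\nabla_v+\int\big[\Delta_{(0,w)}-\indiq_{\{|w|\le1\}}w\cdot\nabla_v\big]\gamma(x,v,w)q(dw),
$$
where $F\in C_b^\infty$, $\gamma\ge1$ is bounded in $C_b^\infty$ uniformly in $w$, and $q$ is any L\'evy measure satisfying the Hartman--Wintner condition. In \cite{hpz}, $q(dw)=|w|^{-d-\alpha}dw$, and $\gamma$ is smooth and even in $w$.

\vip

Since $\eta$ may be unbounded, variable orders are allowed. Take for $q$ any $\alpha_0$-stable L\'evy measure restricted to $B$, and $\gamma=|z|^{\alpha_0-\alpha(x)}$ with $\alpha\in C_b^\infty$. Then $(P)$ and $(A^\infty_2)$ hold if $\alpha\ge\alpha_0$ and $\sup\alpha<1+\alpha_0/2$.

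\vip

We do not know the critical H\"older exponent in a fixed dimension. Nor do we know whether smooth vanishing rates give uniqueness when $d\le2$.

\section{Uniqueness}\label{suniq}

We use the Hilbert space $\cH=\rr^d\oplus L^2(B,|z|^{-\beta}q(dz))$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$, and the $\cH$-valued functions
$$
\cM u(x)=\big(\nabla u(x),(D_zu(x))_{z\in B}\big),\qquad c(x)=\big(b(x),(|z|^\beta\gamma(x,z))_{z\in B}\big).
$$
By $(A_\beta)$, we have for $z\in B$
\begin{equation}\label{cb}
\cL^0u=\langle c,\cM u\rangle,\qquad |\partial_jc|\le C,\qquad|\Delta_zc|\le C|z|,\qquad|D_zc|\le C|z|^\beta .
\end{equation}
The operators $\partial_j$, $\Delta_z$ and $D_{z'}$ all commute, and
\begin{equation}\label{leib}
D_z(\phi\psi)=\phi\, D_z\psi+\psi\, D_z\phi+\Delta_z\phi\,\Delta_z\psi .
\end{equation}

\begin{proof} {\bf of Theorem \ref{uniq}.}

{\bf Step 1.} We approximate $\cL$ by freezing the rate of the smallest jumps. It is important not to remove these jumps. Let $\varrho_n$ be a mollifier supported in $\{|x|\le1/n\}$, and let $\chi\in C_c^\infty$ equal $1$ on the unit ball. Let $\cL_n$ be the operator (\ref{gen}) with the same $q$, the drift $b_n=\chi(\cdot/n)\,(b*\varrho_n)$ and the rate
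$$
\gamma_n(\cdot,z)=\gamma(\cdot,z)*\varrho_n\ \hbox{ if }|z|>1/n,\qquad \gamma_n(\cdot,z)=1\ \hbox{ if }|z|\le1/n .
$$
It satisfies $(P)$ and $(A_\beta)$ uniformly in $n$, and also $(A_\beta^\infty)$ if $\cL$ does.

The operator $\int_{|z|>1/n}\gamma_n(\cdot,z)\Delta_z\,q(dz)$ is bounded on each $C_b^k$ and each $H^k$. The rest of $\cL_n$ is the generator of an equation $dY=\tilde b_n(Y)dt+dZ$, where $\tilde b_n\in C_b^\infty$ and $Z$ is a L\'evy process. On bounded time intervals, the derivatives of its flow and of the inverse flow have deterministic bounds. By Duhamel's series, $\cL_n$ therefore generates a Markov semigroup $P^n_t$ which acts boundedly on each $C_b^k$ and each $H^k$. For $f\in C_b^\infty$ (resp. $H^\infty$), the function $u_n(t)=P^n_tf$ is of class $C^1$ in time with values in every $C_b^k$ (resp. $H^k$), and it solves $\partial_tu_n=\cL_nu_n$.

\vip

{\bf Step 2.} Set $\cN(u)=\|u\|_\infty+\sup_x|\cM u(x)|$. We show that, uniformly in $n$,
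\begin{equation}\label{apriori}
\cN(u_n(t))\le Ce^{Ct}\cN(f)\le C'e^{Ct}|f|_{C^\beta}.
\end{equation}
The second inequality follows from $|D_zf|\le[f]_\beta|z|^\beta$. For the first, we drop the index $n$ and put $U=\cM u$. By (\ref{leib}), $\cN(\phi\psi)\le C|\phi|_{C^\beta}\cN(\psi)$. As $\cN$ is translation invariant, this gives $\cN(\cK u)\le C\cN(u)$.

We apply $\cM$ to the equation. By (\ref{cb}) and (\ref{leib}),
$$(\partial_t-\cL^0)U=S+\cM\cK u,$$
where $\cL^0$ acts on each component and $S$ has the components
$$
S_j=\langle\partial_jc,U\rangle,\qquad S_z=\langle D_zc,U\rangle+\langle\Delta_zc,\Delta_zU\rangle .
$$
Let $\Gamma=\int_B|\Delta_zU|^2q(dz)$. Using (\ref{cb}) and $\beta\le2$, we get
$$
|S|^2\le C|U|^2+C\int_B\big(|z|^{2\beta}|U|^2+|z|^2|\Delta_zU|^2\big)\frac{q(dz)}{|z|^\beta}\le C|U|^2+C\Gamma .
$$
On the other hand, (\ref{leib}) and $(P)$ give $\cL^0|U|^2\ge2\langle U,\cL^0U\rangle+\Gamma$. Hence
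$$
(\partial_t-\cL)|U|^2\le2|U|\,|S|-\Gamma+C\cN(u)^2\le C\cN(u)^2 .
$$
Since $P^n_t$ is Markov, we deduce that
$$\sup_x|U(t,x)|^2\le\cN(f)^2+C\int_0^t\cN(u(s))^2ds.$$
Also $\|u(t)\|_\infty\le\|f\|_\infty$, so (\ref{apriori}) follows from Gronwall's lemma.

\vip

{\bf Step 3.} Let $X$ be any solution and let $\tau_R$ be its exit time from $\{|x|<R\}$. On this ball, for $n\ge R$, the Cauchy--Schwarz inequality gives $|(\cL-\cL_n)u_n|\le\e_n\cN(u_n)$, where
$$
\e_n=\frac Cn+C\Big(\int_{|z|\le1/n}|z|^\beta\eta^2(z)q(dz)\Big)^{1/2}\longrightarrow0 .
$$
We apply the martingale property to $u_n(t-s,X_s)$, stopped at $\tau_R$. With (\ref{apriori}),
$$
\big|\EE f(X_t)-\EE u_n(t,X_0)\big|\le C_{t,f}\,\e_n+2\|f\|_\infty\PP(\tau_R\le t).
$$
Letting $n\to\infty$ and then $R\to\infty$, we find $\EE f(X_t)=\lim_n\EE u_n(t,X_0)$. So the law of $X_0$ determines that of $X_t$. Uniqueness in law and the strong Markov property follow from \cite[Theorem 4.4.2]{ek}.

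The operator $\cL$ maps $C_c^\infty$ into $C_0$ and satisfies the positive maximum principle, and $\cL\chi(\cdot/n)\to0$ boundedly and pointwise. Existence thus follows from \cite[Theorems 4.5.4 and 4.3.8]{ek}. Finally, $P_tf=\lim_nu_n(t)$ pointwise, and (\ref{apriori}) gives the Lipschitz bound.
\end{proof}

\section{Non-uniqueness}\label{snon}

All operators in this section have bounded coefficients, continuous in $x$, so they have solutions. We use the following standard compactness property \cite[Sections 3.9 and 4.5]{ek}. Suppose that the operators $\cL_M$ have the same $q$ and uniformly bounded coefficients, and that $\cL_M\phi\to\cL\phi$ uniformly for $\phi\in C_c^\infty$. Then solutions for $\cL_M$ starting from points $x_M\to0$ are tight. Their limit points are solutions for $\cL$ starting from $0$. These have no fixed time of discontinuity, so the marginals converge too.

\vip

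Points (a) and (b) use the same jumps. Given $1\le\sigma<\beta\le2$, choose $\kappa>1$ with $\kappa\sigma<\beta$, and then an integer $k$ with $\kappa^k(2-\kappa\sigma)>2$. Let $(e_n)_{n\ge1}$ run periodically through the canonical basis of $\rr^k$. We write $j\equiv n$ when $e_j=e_n$, and we set
$$
N_n=2^{\lfloor\kappa^n\rfloor},\qquad z_n=\frac{e_n}{N_n},\qquad m_n=4^nN_{n+1}^\sigma,\qquad \e_n=\sum_{j\ge n+k}m_j\frac{N_n^2}{N_j^2}.
$$
The $z_n$ are distinct because $\kappa^k>2$, and $N_j$ divides $N_n$ for $j\le n$. The $j$-th term of $\e_n$ is at most $C4^j2^{-c\kappa^j}$, with $c=2-\kappa\sigma-2\kappa^{-k}>0$. Therefore
\begin{equation}\label{sums}
\sum_nm_n|z_n|^\beta<\infty,\qquad\sum_n\e_n^{1/2}<\infty .
\end{equation}

\begin{proof} {\bf of Theorem \ref{nonuniq}-(a).}

{\bf Step 1.} We take $d=k$. We build an operator under which each phase $\phi_n(x)=N_n\,x\cdot e_n$, read modulo $1$, is attracted by the next one. Let $g$ be smooth and $1$-periodic, with $g(r)=r$ for $|r|\le1/4$. For a large integer $n_0\ge2$ and $n\ge n_0$, set
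$$
G_n=2^ng(\phi_{n+1}-\phi_n),\qquad a_n=\frac{N_n}{N_{n-k}}G_{n-k}-G_n,
$$
where the first term of $a_n$ is omitted if $n-k<n_0$. By telescoping,
\begin{equation}\label{tele}
\sum_{n_0\le j\le n,\ j\equiv n}\frac{N_n}{N_j}a_j=-G_n .
\end{equation}
We have $|G_n|_{C^\sigma}\le C2^nN_{n+1}^\sigma$, and $N_{n+1}^\sigma/N_n$ is comparable to an increasing sequence. So $|a_n|_{C^\sigma}\le C2^nN_{n+1}^\sigma\le m_n$ if $n_0$ is large. We define
$$
q=\sum_{n\ge n_0}m_n(\delta_{z_n}+\delta_{-z_n}),\qquad\gamma(x,z_n)=2+\frac{a_n(x)}{m_n},
$$
with $\gamma(x,z)=2$ for all other $z$, and $b=0$. This operator $\cL$ is in the required class.

For $M>n_0$ and $\omega=\pm1/16$, define $\cL_M^\pm$ in the same way, after replacing $G_M$ by $2^Mg(\omega-\phi_M)$ and $G_n$ by $0$ for $n>M$. The bounds on $a_n$ still hold, and $a_n$ is unchanged for $n<M$. Hence $\cL_M^\pm\phi\to\cL\phi$ uniformly for $\phi\in C_c^\infty$.

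\vip

{\bf Step 2.} Let $X$ be a solution for $\cL_M^\pm$ with $X_0=0$. From now on, $G_n$ and $a_n$ are the modified functions. Let $J_j(t)$ be the number of jumps $z_j$ minus the number of jumps $-z_j$ up to time $t$. The processes $\tilde J_j(t)=J_j(t)-\int_0^ta_j(X_s)ds$ are orthogonal martingales with $\EE\tilde J_j(t)^2\le5m_jt$. Moreover $X=\sum_jz_j\tilde J_j$, by \cite[Theorems II.2.34 and II.2.42]{js}.

Put $W_n=\sum_{j>n,\,j\equiv n}(N_n/N_j)\tilde J_j$. Doob's inequality gives $\EE\sup_{[0,1]}W_n^2\le20\e_n$. By (\ref{sums}), we may fix $n_0$, independently of $M$, so that the event
$$
\Omega_0=\Big\{2\sum_{n\ge n_0}\sup_{[0,1]}|W_n|\le\frac1{64}\Big\}
$$
has probability at least $3/4$.

For $j\le n$, the number $(N_n/N_j)J_j$ is an integer. Thus, by (\ref{tele}), $\phi_n(X_t)$ is equal modulo $1$ to $\theta_n(t):=\int_0^tG_n(X_s)ds+W_n(t)$, for $n_0\le n\le M$. With the convention $\theta_{M+1}=\omega$, we obtain the closed system
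\begin{equation}\label{chain}
\theta_n(t)=2^n\int_0^tg\big(\theta_{n+1}(s)-\theta_n(s)\big)ds+W_n(t),\qquad n_0\le n\le M .
\end{equation}
Given the paths $W_n$, it has only one solution.

\vip

{\bf Step 3.} Replace $g$ by the identity in (\ref{chain}). The solution is then given by
$$\theta_n=k_n*\theta_{n+1}+W_n-k_n*W_n,$$
where $k_n(t)=2^ne^{-2^nt}$ and $*$ is the convolution on $[0,t]$. Let $T_n$ be a sum of independent exponential variables with parameters $2^n,\dots,2^M$. By downward induction, on $\Omega_0$,
$$
|\theta_n(t)-\omega\,\PP(T_n\le t)|\le1/64\qquad\hbox{for }t\le1 .
$$
In particular $|\theta_n|\le1/8$ for all $n$. So on $\Omega_0$ this is also the solution of (\ref{chain}) on $[0,1]$.

As $\EE T_{n_0}\le1/2$, we have $\PP(T_{n_0}\le1)\ge1/2$. Hence, with probability at least $3/4$, $X_1$ belongs to
$$
F_\pm=\{x:\ \pm\phi_{n_0}(x)\in[1/64,1/8]+\zz\}.
$$
These two sets are closed and disjoint. Letting $M\to\infty$ along subsequences, we get two solutions $X^\pm$ for $\cL$, starting from $0$, with $\PP(X_1^\pm\in F_\pm)\ge3/4$. Their laws differ.
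\end{proof}

In the smooth examples, the first coordinate of $x=(s,y)$ is a clock which switches the jumps on and off. We look for an almost conserved phase whose frequency blows up as $s\downarrow0$.

\begin{lem}\label{phase}
Suppose that the first coordinate $S$ of every solution satisfies $S_t-S_{t'}\ge t-t'$ for $t\ge t'$. Let $F(s,y)=\exp(2\pi i[\xi(s)\cdot y+\theta(s)])$, where $\xi$ and $\theta$ are real and smooth on $(0,\infty)$, and $\xi$ is unbounded near $0$. Suppose that $|\cL F(s,y)|\le w(s)$ for $0<s\le1$ and $|y|\le1$, with $\int_0^1w<\infty$. Then there are two solutions starting from $0$ with different laws, and no extension of $\cL$ generates a Feller semigroup.
\end{lem}

\begin{proof}{\bf .}
Take $r_n\to0$ with $|\xi(r_n)|\to\infty$. There are points $y_n^\pm\to0$ with $F(r_n,y_n^\pm)=\pm1$. Let $X$ be any solution starting from $(r_n,y_n^\pm)$, and let $\tau$ be its exit time from the unit ball. For large $n$ we have $\PP(\tau\le T)\le CT$.

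Since $S\ge r_n$, the process $F(X_{t\wedge\tau})-\int_0^{t\wedge\tau}\cL F(X_u)du$ is a martingale. The occupation measure of $S$ is dominated by Lebesgue measure. So for every $R>0$,
$$
|\EE F(X_T)\mp1|\le2CT+RT+\int_0^1w\indiq_{\{w>R\}}ds .
$$
We choose $R$ and then $T>0$ so that this is at most $1/2$. As $S_T\ge T$, we have $F(X_T)=\tilde F(X_T)$ for a fixed bounded continuous function $\tilde F$. Letting $n\to\infty$ gives two different solutions starting from $0$.

A Feller semigroup whose generator extends $\cL$ would be conservative, and its process would be a solution. The continuous function $P_T\tilde F$ would then be within $1/2$ of both $1$ and $-1$ at the origin, which is absurd.
\end{proof}

Let $I_n=[(n+1)^{-3},n^{-3}]$. Choose smooth functions $\chi_n,\tilde\chi_n\ge0$ with integral $1$, supported inside the right half and the left half of $I_n$ respectively, whose $l$-th derivatives are bounded by $C_ln^{4l+4}$. Fix $h\in C_b^\infty(\rr)$ with $|h|\le2$ and $h(r)=r$ on $[-1,1]$.

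\vip

\begin{proof} {\bf of Theorem \ref{nonuniq}-(b).}
We use the sequences above with $\sigma=1$. For $\beta=2$, one may take $\kappa=8/5$ and $k=4$. Let $d=k+2$, write $x=(s,y_0,y')$ with $y'\in\rr^k$, and set $q=\sum_{n\ge1}m_n\delta_{(0,0,z_n)}$.

With $M_n=\sum_{j\le n,\,j\equiv n}m_jN_n/N_j\ge m_n$, define for $s>0$
\begin{align*}
\xi_0(s)&=1+\sum_n2^{-n}M_n\int_s^\infty\chi_n,\\
\zeta(s)&=N_1e_1+\sum_n(N_{n+1}e_{n+1}-N_ne_n)\int_s^\infty\tilde\chi_n .
\end{align*}
The coefficients are
$$
\gamma(x)=(2-h(y_0))\sum_n2^{-n}\chi_n(s),\qquad
b\cdot\nabla=\partial_s-\sum_{j=1}^k\frac{\dot\zeta_j(s)}{\xi_0(s)}\,h(y'_j)\,\partial_{y_0},
$$
where $\dot\zeta/\xi_0$ is taken to be $0$ for $s\le0$. On the left half of $I_n$, the function $\xi_0$ is constant and at least $2^{-n}m_n=2^nN_{n+1}$. So the derivatives of order $l$ of $\dot\zeta/\xi_0$ and of $\gamma$ are $O(2^{-n}n^{4l+4})$ on $I_n$. Hence $b,\gamma\in C_b^\infty$.

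Let $F=\exp(2\pi i[\xi_0(s)(y_0-2)+\zeta(s)\cdot y'])$. For $s\in I_n$ and $|y|\le1$, the terms containing $\dot\zeta$ cancel, and $b\cdot\nabla F=2\pi iM_n\gamma F$. At the points of $I_n$ where $\gamma\ne0$, we have $\zeta=N_ne_n$. There, $\zeta\cdot z_j$ is $0$ if $j\not\equiv n$ and $N_n/N_j$ if $j\equiv n$, and the latter is an integer for $j\le n$. Consequently
$$
\cJ F=\gamma F\sum_jm_j\big(e^{2\pi i\zeta\cdot z_j}-1-2\pi i\zeta\cdot z_j\big)=\gamma F\big(-2\pi iM_n+O(\e_n)\big).
$$
Thus $\cL F$ is bounded on $\{s>0,\ |y|\le1\}$, and Lemma \ref{phase} applies.
\end{proof}

\begin{proof} {\bf of Theorem \ref{nonuniq}-(c).}
Now $y\in\rr^2$, the vectors $e_n$ alternate between $(1,0)$ and $(0,1)$, and $z_n=(0,2^{-n}e_n)$. Let $q_*$ be the measure equal to $r^{-1}\log(1/r)\indiq_{\{0<r<1\}}dr$ on each of the three positive half-axes. It has a first moment, and $\int(1-\cos z\cdot\xi)q_*(dz)\ge c\log^2|\xi|$ for large $|\xi|$. Set
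$$
\cL=\partial_s+\sum_{n\ge1}3\cdot2^{n-1}\chi_n(s)\big(2-h(y\cdot e_{n+1})\big)D_{z_n}+\int\Delta_z\,q_*(dz).
$$
This has the form (\ref{gen}) with a constant drift and $q=q_*+\sum_n2^{n+\sqrt n}\delta_{z_n}$. The rate is $\gamma(x,z_n)=\frac32\,2^{-\sqrt n}\chi_n(s)(2-h(y\cdot e_{n+1}))$, and $\gamma=1$ for all other $z$. So $\cL$ is in the required class.

For $s\in I_n$, let
$$
\xi(s)=2^ne_n+2^{n-1}\Big(1+3\int_s^\infty\chi_n\Big)e_{n+1},\qquad\dot\theta(s)=3\cdot2^n\chi_n(s),
$$
and take $\xi$ and $\theta$ constant for $s\ge1$. The pieces join smoothly. Define $F$ as in Lemma \ref{phase}. For $s\in I_n$ we have $D_{z_n}F=-2\pi iF$, so the first two terms of $\cL F$ cancel when $|y|\le1$.

At such points, $|\Delta_zF|\le\min(2,C4^n|z|)$ for $q_*$-almost every $z$, because these jumps do not decrease $s$. Hence $|\cL F|\le Cn^2$. Since $\sum_nn^2|I_n|<\infty$, Lemma \ref{phase} applies.
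\end{proof}

\section{Smoothness of the density}\label{ssmooth}

We work under the assumptions of Theorem \ref{smooth}. We use Proposition \ref{propa} and the next lemma, both of which are proved in Section \ref{spropa}. Let $\xi_E$ be the orthogonal projection of $\xi$ on $E$, and let
$$
\rho(\xi)=\Big(1+\int_B|e^{iz\cdot\xi}-1|^2q(dz)\Big)^{1/2},\qquad\Lambda(\xi)=1+|\xi_E|^2,\qquad\ell=\log\Psi\ge1 .
$$
All these multipliers are real and even, so we may work with real functions.

\begin{lem}\label{est}
Assume $(P)$ and $(A_\beta^\infty)$, and let $u\in H^\infty$.

(i) $2(\cJ u,u)\le C\|u\|^2-\|\rho u\|^2$.

(ii) Let $|s|\le s_0$, and let $g$ satisfy $|g^{(j)}(\lambda)|\le C_j\lambda^{s-j}$ on $[3,\infty)$ for all $j\ge0$. Then
$$
\|[g(\Psi),\cL^0]u\|_{H^k}\le C\|\rho\Psi^su\|_{H^k},\qquad\|\Psi^s\cK u\|\le C\|\Psi^su\| .
$$
The constants depend on $s$ and $g$ only through $s_0$ and the $C_j$.

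(iii) If $q|_B$ is carried by $E$, then $\|\cJ u\|\le C\|\Lambda u\|$ and $\|\Lambda^{-1}\cJ u\|\le C\|u\|$.
\end{lem}

We write $\|\cdot\|_*$ and $(\cdot,\cdot)_*$ for the norm and scalar product of $L^2(\rr_t\times\rr^d_x)$. Set
$$
Y=V_0-\partial_t,\qquad\cT=\partial_t-\cL^0=-Y-b_1\cdot\nabla-\cJ .
$$
Let $\cX$ be the space of functions $v(t,x)$ such that $v$ and $Yv$ belong to $L^2(\rr,H^k)$ for all $k$. By Lemma \ref{est}-(ii), it is stable under the multipliers $g(\Psi)$.

For a vector field $W$, we denote by $e^W$ the composition with its flow at time $1$. The operators $e^{sY}$ form a group on $L^2(\rr^{1+d})$, of norm at most $e^{C|s|}$. The space $\cX$ lies in the domain of its generator $Y$, whose adjoint is $Y^*=-Y-{\rm div}\,V_0$. So Lemma \ref{est}-(i) gives
\begin{equation}\label{energy}
\|\rho v\|_*^2\le2(\cT v,v)_*+C\|v\|_*^2,\qquad v\in\cX .
\end{equation}
The multiplier $\rho$ controls only the directions of $E$. The following lemma gains a logarithm in all directions.

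\begin{lem}\label{hypo}
For each $\e>0$ there is $\lambda_\e$ with the following property. If $\lambda\ge\lambda_\e$, and if $v\in\cX$ has its Fourier transform in $x$ supported in $\{\lambda/2\le\Psi\le2\lambda\}$, then
$$
(\log\lambda)\|v\|_*^2\le\e\big(\|\rho v\|_*^2+(\log\lambda)^{-2}\|\cT v\|_*^2\big).
$$
\end{lem}

\begin{proof}{\bf .}
Suppose not. Then there are a sequence $\lambda\to\infty$ and functions $v=v_\lambda$, with the stated Fourier support, such that
$$\|v\|_*=1,\qquad\|\rho v\|_*^2\le C\log\lambda,\qquad\|\cT v\|_*\le C\log^2\lambda .$$
All limits below are taken along this sequence. The $x$-derivatives of order $k$ of $v$ have norm $O(\lambda^k)$. The function $\rho$ depends only on $\xi_E$, so $(H)$-(i) gives
\begin{equation}\label{conc}
\|\indiq_{\{|\xi_E|>\lambda^\delta\}}v\|_*\to0\qquad\hbox{for every }\delta>0 .
\end{equation}
The bounds of Lemma \ref{est}-(iii) also hold for $b_1\cdot\nabla$, since $b_1$ takes its values in $E$. Therefore
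\begin{equation}\label{Yv}
\|Yv\|_*\le C\lambda^2,\qquad\|\Lambda^{-1}Y^*v\|_*\le C\log^2\lambda .
\end{equation}

{\bf Step 1.} Put $\theta_0=1/k_0$ and $N=32k_0$. We use two scales, $r=\lambda^{-\theta_0/4}$ and $r'=\lambda^{-\theta_0/8}$. Note that $r'^N=\lambda^{-4}$.

Let $\fg$ be the free nilpotent Lie algebra of step $N$ with generators $A_0,\dots,A_{d'}$. It is a group for the Campbell--Hausdorff product $g\cdot g'$. The span $\fn$ of $A_1,\dots,A_{d'}$ and of all the brackets is a normal subgroup, and its Haar measure is Lebesgue measure.

Let $\iota_{\tau,r}$ be the linear map which sends a Lie monomial of length at most $N$ in $A_0,\dots,A_{d'}$ to the same monomial in $\tau Y,rV_1,\dots,rV_{d'}$. Set $\pi_{\tau,r}(g)=e^{\iota_{\tau,r}(g)}$. By Lemma \ref{bch} in the Appendix, for $\tau\le r'$, $\pi=\pi_{\tau,r}$ and $j\ge1$,
\begin{align}
\pi(g)\pi(g')v&=\pi(g\cdot g')v+O(1/\lambda),\label{rep1}\\
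rV_j\pi(g)v&=\frac d{d\sigma}\Big|_{\sigma=0}\pi(\sigma A_j\cdot g)v+O(1/\lambda).\label{rep2}
\end{align}
The errors are measured in $L^2(\rr,H^2)$, uniformly for $g,g'$ in compact sets. The same holds with $r'$ in place of $r$.

\vip

{\bf Step 2.} Call an exponent $\theta\ge\theta_0$ {\it good} if
$$\sup_{|s|\le\lambda^{-\theta}}\|e^{sY}v-v\|_*\to0 .$$
By (\ref{Yv}), every $\theta\ge3$ is good. By (\ref{conc}) with $\delta=\theta_0/16$, we also have $\sup_{|s|\le r'}\|e^{sV_j}v-v\|_*\to0$ for $j\ge1$.

The elements of a compact subset of $\fg$ are products of a bounded number of factors $sA_j$ with $|s|\le1$; see \cite[Lemma 1.40]{fs}. Using (\ref{rep1}) repeatedly, we see that if $\theta$ is good, then
\begin{equation}\label{inv}
\|\pi_{\lambda^{-\theta},r'}(g)v-v\|_*\to0\quad\hbox{uniformly for $g$ in compact sets.}
\end{equation}

{\bf Step 3.} Let $\theta\ge\theta_0$, and suppose that $\theta'=\theta+\theta_0/(8N)$ is good. We prove that $\theta$ is good. Write $\tau=\lambda^{-\theta}$, $\tau'=\lambda^{-\theta'}$ and $\pi=\pi_{\tau,r}$.

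A monomial of $\fn$ contains $k\le N$ letters $A_0$ and $l\ge1$ other letters. Hence $(\tau/\tau')^k(r/r')^l\le1$. So, for $n$ in a compact subset of $\fn$, we have $\pi(n)=\pi_{\tau',r'}(n')$ with $n'$ in a fixed compact set. Take $\varphi\in C_c^\infty(\fn)$ with integral $1$. By (\ref{inv}), the function $w=\int_\fn\varphi(n)\pi(n)v\,dn$ satisfies $\|w-v\|_*\to0$.

We claim that $w$ remains smooth along $E$ when it is transported by $Y$:
\begin{equation}\label{claim}
\|\Lambda e^{s\tau Y}w\|_*\le Cr^{-2}\qquad\hbox{for }|s|\le1 .
\end{equation}
Set $I_s(\varphi)=\int_\fn\varphi(n)\pi(sA_0\cdot n)v\,dn$. By (\ref{rep1}), $e^{s\tau Y}w=I_s(\varphi)+O(1/\lambda)$. For $j\ge1$, we have $\sigma A_j\cdot sA_0=sA_0\cdot\sigma A_j^s$, where $A_j^s=e^{-s\,{\rm ad}A_0}A_j\in\fn$. So (\ref{rep2}) and the invariance of $dn$ give
$$
rV_jI_s(\varphi)=I_s(\varphi_1)+O(1/\lambda),\qquad\varphi_1(n)=\frac d{d\sigma}\Big|_{\sigma=0}\varphi\big((-\sigma A_j^s)\cdot n\big).
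$$
The function $\varphi_1$ is bounded in $C_c^\infty(\fn)$ for $|s|\le1$. Applying the same identity to $\varphi_1$, we get $\|r^2V_j^2I_s(\varphi)\|_*\le C$. Since $\Lambda=1-\sum_{j\ge1}V_j^2$, this proves (\ref{claim}).

By (\ref{Yv}) and (\ref{claim}), for $|s|\le1$,
$$
\Big|\frac d{ds}(v,e^{s\tau Y}w)_*\Big|=\tau\,|(Y^*v,e^{s\tau Y}w)_*|\le C\tau r^{-2}\log^2\lambda\le C\lambda^{-\theta_0/2}\log^2\lambda\to0 .
$$
As $\|w-v\|_*\to0$, it follows that $(v,e^{s\tau Y}v)_*\to1$, uniformly in $|s|\le1$. Moreover $\|e^{s\tau Y}v\|_*\le e^{C\tau}\to1$. Hence $\theta$ is good.

\vip

{\bf Step 4.} Finitely many applications of Step 3 show that $\theta_0$ is good. Let $W\in\cV_{k_0}$ and $a\in(0,1)$. Since $r'\ge\lambda^{-\theta_0}$ and $\lambda^{-k_0\theta_0}=1/\lambda$, we can write $aW/\lambda=\iota_{\lambda^{-\theta_0},r'}(g)$ with $g$ in a fixed compact set. By (\ref{inv}) and Taylor's formula,
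$$
\frac a\lambda\|Wv\|_*\le\|e^{aW/\lambda}v-v\|_*+C\frac{a^2}{\lambda^2}\|W^2v\|_*\le o(1)+Ca^2 .
$$
As $a$ is arbitrary, $\|Wv\|_*=o(\lambda)$. By $(H)$-(ii), $\|\nabla v\|_*=o(\lambda)$.

However, on $\{|\xi_E|\le\lambda^{1/4}\}$ we have $\Psi^2\le9+|\xi|^2+C\lambda$. So $|\xi|\ge\lambda/4$ on this part of the Fourier support of $v$, for large $\lambda$. By (\ref{conc}), $\liminf\|\nabla v\|_*/\lambda\ge1/4$, a contradiction.
\end{proof}

\begin{proof} {\bf of Theorem \ref{smooth}.}

{\bf Step 1.} Choose $g\in C_c^\infty((1/2,2))$ such that the multipliers $g_j=g(2^{-j}\Psi)$ satisfy $\sum_{j\ge1}g_j^2=1$. On the support of $g_j$, $\ell$ is comparable to $j$. By Lemma \ref{est}-(ii) with $s=0$, we have $\|\cT g_jv\|_*\le\|g_j\cT v\|_*+C\|\rho v\|_*$ for $v\in\cX$.

We apply Lemma \ref{hypo} to each $g_jv$ with $2^j\ge\lambda_\e$ and sum over $j$. Since $\sum j^{-2}<\infty$, we get, with $C$ independent of $\e$,
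\begin{equation}\label{logest}
\|\ell^{1/2}v\|_*^2\le C\e\big(\|\rho v\|_*^2+\|\ell^{-1}\cT v\|_*^2\big)+C_\e\|\indiq_{\{\Psi\le2\lambda_\e\}}v\|_*^2 .
\end{equation}

{\bf Step 2.} Fix $T>0$, $s_0>0$ and $f\in C_c^\infty$. Set $u(t)=P_tf$ and $Q=\|\Psi^{-s_0}f\|$. The proof of Proposition \ref{propa} shows that $u$ is locally bounded in each $H^k$ and solves $\partial_tu=\cL u$. Also $\|\Psi^{-s_0}u(t)\|\le CQ$ on $[0,T]$.

Let $\zeta\in C_c^\infty((0,T))$ equal $1$ on $[T/4,3T/4]$. Let $s(t)\in[-s_0,s_0]$ be smooth, equal to $-s_0$ outside $[T/4,3T/4]$ and to $s_0$ on $[T/3,2T/3]$. The function $v=\zeta\Psi^{s(t)}u$ belongs to $\cX$, and
$$
\cT v=\dot s\,\ell v+R,\qquad R=\zeta[\Psi^{s(t)},\cL^0]u+\zeta\Psi^{s(t)}\cK u+\dot\zeta\,\Psi^{-s_0}u .
$$
Lemma \ref{est}-(ii) gives $\|R\|_*\le C\|\rho v\|_*+CQ$. Hence $\|\ell^{-1}\cT v\|_*\le C\|\rho v\|_*+CQ$. By (\ref{energy}) and Young's inequality,
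$$
\|\rho v\|_*^2\le C\|\ell^{1/2}v\|_*^2+CQ^2 .
$$
The last term of (\ref{logest}) is at most $C_\e Q^2$. Choosing $\e$ small, we conclude that $\|v\|_*\le\|\rho v\|_*\le CQ$.

\vip

{\bf Step 3.} There is thus some $t\in[T/3,2T/3]$ with $\|\Psi^{s_0}u(t)\|\le CQ$. By (\ref{eqpropa}) and the semigroup property,
$$
\|P_Tf\|_{H^{s_0}}\le C\|\Psi^{s_0}P_Tf\|\le C\|\Psi^{-s_0}f\|\le C\|f\|_{H^{-s_0}} .
$$
So $P_T$ extends to a bounded map from $H^{-s_0}$ to $H^{s_0}$, for every $s_0$. The map $y\mapsto\delta_y$ is of class $C_b^k$ with values in $H^{-s_0}$ when $s_0>k+d/2$. By Sobolev embedding, $p(T,x,y):=(P_T\delta_y)(x)$ belongs to $C_b^\infty(\rr^{2d})$. Writing $f=\int f(y)\delta_y\,dy$ gives $P_Tf(x)=\int p(T,x,y)f(y)dy$.
\end{proof}

\section{Propagation of smoothness}\label{spropa}

We use the weights and the symbol classes $S(M)$ recalled in the Appendix.

\vip

\begin{proof} {\bf of Lemma \ref{est}.}

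{\bf Point (i).} By (\ref{leib}) and $(P)$, $2u\cJ u\le\cJ(u^2)-\int_B|\Delta_zu|^2q(dz)$. We integrate in $x$. The last term gives $\|\rho u\|^2-\|u\|^2$, by Plancherel's formula. The other one gives
$$
\int\cJ(u^2)dx=\int u^2\int_BD_{-z}\gamma(\cdot,z)\,q(dz)\,dx\le\|u\|^2\int_B|z|^\beta\eta(z)q(dz).
$$

{\bf Point (ii).} The symbol of $\cM$ is $m(\xi)=(i\xi,(e^{iz\cdot\xi}-1-iz\cdot\xi)_{z\in B})$. It takes its values in the complexification of $\cH$, and $\Psi=(9+|m|^2)^{1/2}$. Differentiating gives
$$
|\nabla m|\le C\rho,\qquad|\partial^\alpha m|\le C_\alpha\ \hbox{ for }|\alpha|\ge2 .
$$
Since $|e^{ir}-1|^2=-2\,{\rm Re}(e^{ir}-1-ir)$, the Cauchy--Schwarz inequality gives $\rho^2\le C\Psi$. Thus $\Psi^{1/2}$ is Lipschitz. So is $\rho$, and both functions are at least $1$. Hence $\rho$ and $\Psi$ are weights.

The $j$-th differential of $y\mapsto(9+|y|^2)^{1/2}$ is bounded by $C_j(9+|y|^2)^{(1-j)/2}$. By the chain rule and $\rho\le C\Psi$, we get $|\partial^\alpha\Psi|\le C_\alpha\rho$ for all $|\alpha|\ge1$. The chain rule again gives
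$$\nabla(g\circ\Psi)\in S(\Psi^{s-1}\rho).$$
The symbol of $\cL^0$ is $a(x,\xi)=\langle c(x),m(\xi)\rangle$, the pairing being extended bilinearly. All the derivatives of $c$ of order at least one are bounded, so $\nabla_xa\in S(\Psi)$. By (\ref{F2}), the commutator $[g(\Psi),\cL^0]$ has its symbol in $S(\Psi^s\rho)$. The first bound now follows from (\ref{F1}).

By (\ref{F1}) again, $\|\Psi^s(\gamma(\cdot,z)u)\|\le C\eta(z)\|\Psi^su\|$. Translations commute with $\Psi^s$, and $\int_{|z|>1}\eta\,dq<\infty$. This gives the bound for $\cK$.

\vip

{\bf Point (iii).} The symbol of $\cJ$ depends on $\xi$ only through $\xi_E$, and it belongs to $S(\Lambda)$ because $\int_B|z|^2\eta\,dq<\infty$. We apply (\ref{F1}).
\end{proof}

\begin{proof} {\bf of Proposition \ref{propa}.}

{\bf Point (a).} Let $u_n$ be as in Section \ref{suniq}, and let $v=\Psi^su_n$. The operators $\cL_n$ have the same $q$ as $\cL$, hence the same $\Psi$ and $\rho$. They satisfy Lemma \ref{est} uniformly in $n$, and ${\rm div}\,b_n$ is uniformly bounded. Therefore
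$$
\frac d{dt}\|v\|^2=2\big(\cL_n^0v+[\Psi^s,\cL_n^0]u_n+\Psi^s\cK_nu_n,\,v\big)\le C\|v\|^2-\|\rho v\|^2+C\|\rho v\|\,\|v\| .
$$
The right-hand side is at most $C\|v\|^2$. So (\ref{eqpropa}) holds for $u_n(t)$, uniformly in $n$.

We know that $u_n(t)\to P_tf$ pointwise. By the bounds just proved, the convergence also holds weakly in each $H^k$, and locally uniformly for all $x$-derivatives. This proves (\ref{eqpropa}), as well as the equation $\partial_tP_tf=\cL P_tf$.

The bound from $H^{\beta s}$ to $H^s$ follows from the bounds on $\Psi$. Finally, if $X_0$ has a density $f_0\in H^{\beta s}$, then for $f\in C_c^\infty$,
$$
|\EE f(X_t)|\le\|\Psi^sf_0\|\,\|\Psi^{-s}P_tf\|\le Ce^{Ct}\|f_0\|_{H^{\beta s}}\|f\|_{H^{-s}} .
$$

{\bf Point (b).} Take $b=0$ and $\gamma=2+\sin x_2$. Let $q=\sum_{n\ge2}m_n\delta_{(1/N_n,0)}$, where now $N_n=2^{n!}$ and $m_n=N_n^\beta N_{n-1}^{-3}=N_n^{\beta-3/n}$. Then $(P)$ and $(A^\infty_\beta)$ hold. After a Fourier transform in $x_1$, $P_t$ is the multiplication by $e^{-t\gamma(x_2)\psi(\xi)}$, with
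$$\psi(\xi)=\sum_jm_j\big(1+i\xi/N_j-e^{i\xi/N_j}\big).$$
For $\xi\in[2\pi N_n,2\pi N_n+1]$,
$$
{\rm Re}\,\psi(\xi)\le\sum_{j\le n}\frac{m_j}{N_j^2}+C\sum_{j>n}m_j\frac{N_n^2}{N_j^2}\le C,\qquad{\rm Im}\,\psi(\xi)\ge m_n .
$$
Let $f_n$ have the partial Fourier transform $\indiq_{[2\pi N_n,2\pi N_n+1]}(\xi)\chi(x_2)$, with $0\ne\chi\in C_c^\infty(\rr)$. Then $\|\partial_2P_tf_n\|\ge c_tm_n-C$ for some $c_t>0$, whereas $\|f_n\|_{H^\sigma}\le CN_n^\sigma=o(m_n)$ for $0\le\sigma<\beta$.
\end{proof}

\section{Appendix}

A {\it weight} is a positive continuous function $M$ on $\rr^d$ such that $M(\xi+\zeta)\le C(1+|\zeta|)^CM(\xi)$. Products and real powers of weights are weights. The class $S(M)$ consists of the smooth functions $a(x,\xi)$ whose derivatives of each order, including order zero, are $O(M(\xi))$.

We use two standard consequences of the composition formula and of the Calder\'on--Vaillancourt theorem; see \cite[Chapters 4 and 8]{z}. First, if $a\in S(M)$ and $M'$ is a weight, then
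\begin{equation}\label{F1}
\|M'a(x,D)u\|\le C\|MM'u\| .
\end{equation}
Second, if $w(\xi)$ and $a(x,\xi)$ satisfy $\nabla w\in S(M_1)$ and $\nabla_xa\in S(M_2)$, and if all the derivatives of $a$ have a fixed polynomial growth, then
\begin{equation}\label{F2}
[w(D),a(x,D)]=r(x,D)\quad\hbox{with}\quad r\in S(M_1M_2).
\end{equation}
Indeed, $r$ is given by the oscillatory integral
$$
r(x,\xi)=\frac{-i}{(2\pi)^d}\int_0^1\!\!\iint e^{-iy\cdot\zeta}\,\nabla w(\xi+\theta\zeta)\cdot\nabla_xa(x+y,\xi)\,dy\,d\zeta\,d\theta .
$$
Each bound involves only the constants of the weights and finitely many derivatives of the symbols.

\vip

We end with the form of the Campbell--Hausdorff formula used in Lemma \ref{hypo}, whose notation we keep. We include a proof because $V_0$ may be unbounded.

\begin{lem}\label{bch}
Let $0<\tau,r\le\e\le1$ and $\pi=\pi_{\tau,r}$, and let $g,g'$ range over a compact subset of $\fg$. The operators $\pi(g)$ are uniformly bounded on each $L^2(\rr,H^k)$. For $j\ge1$, the operators
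$$
\pi(g)\pi(g')-\pi(g\cdot g')\qquad\hbox{and}\qquad rV_j\pi(g)-\frac d{d\sigma}\Big|_{\sigma=0}\pi(\sigma A_j\cdot g)
$$
have norm at most $C\e^N$ from $L^2(\rr,H^3)$ to $L^2(\rr,H^2)$.
\end{lem}

\begin{proof}{\bf .}
Write $\iota=\iota_{\tau,r}$. By Jacobi's identity, each Lie monomial of length at least $2$ in $Y,V_1,\dots,V_{d'}$ is a linear combination of elements of $\bigcup_k\cV_k$. It is therefore a $C_b^\infty$ vector field in $x$ alone. Since also $\nabla V_0\in C_b^\infty$, the flow of $\iota(g)$ is the product of a time translation and a diffeomorphism of $\rr^d$. The derivatives of this diffeomorphism and of its inverse are uniformly bounded. This gives the first assertion.

Set $h=(sg)\cdot g'$ and $Z=\iota(h)$, for $s\in[0,1]$. On smooth functions, Duhamel's formula reads
$$\frac d{ds}e^Z=\Big(\int_0^1e^{\sigma Z}\dot Ze^{-\sigma Z}d\sigma\Big)e^Z .$$
By Taylor's formula in $\sigma$, the integral equals $\sum_{l<N}({\rm ad}Z)^l\dot Z/(l+1)!$, plus an integral of images of $({\rm ad}Z)^N\dot Z$ under the flow of $Z$.

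In $\fg$, the formula for the differential of the exponential gives exactly $\sum_{l<N}({\rm ad}\,h)^l\dot h/(l+1)!=g$. The map $\iota$ preserves brackets up to monomials of length greater than $N$. Hence
$$
\frac d{ds}\pi(sg\cdot g')=\big(\iota(g)+R_s\big)\pi(sg\cdot g'),
$$
where $R_s$ is a vector field in $x$ which is $O(\e^N)$ in each $C_b^k$.

Taking $g=A_j$ and $s=0$ gives the bound for the second operator. For the first, we integrate over $s\in[0,1]$ the identity
$$
\frac d{ds}\big[\pi((1-s)g)\,\pi(sg\cdot g')\big]=\pi((1-s)g)\,R_s\,\pi(sg\cdot g').
$$
Both bounds extend to $L^2(\rr,H^3)$ by density.
\end{proof}

\end{document}
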